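# Lipschitz clustering at a cost linear in the number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric. For every normed space $X$ we construct a retraction $X(n)\to X(k)$ with Lipschitz constant $O(k)+n^{o(1)}$. The previous bound was $O(n^2)$, and the order $k$ is optimal. The main ingredient assigns a probability measure to each set of at most $n$ points in an arbitrary metric space, with Hausdorff-to-Wasserstein Lipschitz constant $\exp(O((\log\log n)^2))$. For Hilbert spaces of dimension $d\ge2$ we determine the optimal constant in all parameters: it has order $k+\sqrt{\min\{d,\log n\}}$.

## 1. Introduction

For a metric space $X$ and $1\le k<n$, let $\Lambda_{n,k}(X)$ be the infimum of the Lipschitz constants of retractions $X(n)\to X(k)$, for the Hausdorff metric $d_H$. It measures how stably $n$ points can be summarized by $k$ points.

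**Previous results.** Such retractions were constructed for Hilbert spaces by Kovalev [7], for Hadamard spaces by Bačák and Kovalev [3], and for normed spaces with $k\le2$ by Akofor [1]. Recently Kovalev [8] proved that every normed space satisfies
$$\Lambda_{n,k}(X)\le 2+8n(n-1),\qquad \Lambda_{n,n-1}(X)\le 1+48n\log(n+1).$$
He asked whether $\Lambda_{n,n-1}(X)$, or even $\sup_k\Lambda_{n,k}(X)$, is $O(n)$ [8, Questions 6.5 and 6.6]. For absolute $\lambda$-Lipschitz retracts, [9] gives $\Lambda_{n,k}\le(6k-5)\lambda$. This is $O(k\sqrt d)$ for normed spaces of dimension $d$, but it does not apply to infinite-dimensional Hilbert space.

Akofor and Kovalev [2] proved the following lower bounds for nonzero normed spaces:
$$\Lambda_{n,n-1}(X)\ge n-3,\qquad \Lambda_{n,k}(X)\ge \frac{k}{2\pi}-\frac12\quad\text{if }\dim X\ge2. \tag{1.1}$$

**New results.** We show that the cost is governed by $k$ and hardly depends on $n$. All constants denoted $C$ or $c$, or implied by $O(\cdot)$, $\lesssim$ and $\asymp$, are absolute.

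**Theorem 1.** *For every normed space $X$ and all $1\le k<n$ there is a retraction $r:X(n)\to X(k)$ with $r(A)\subset\operatorname{conv}A$ and*
$$\operatorname{Lip}(r)\le Ck+\exp\big(C(\log\log n)^2\big).$$

This answers both questions of [8] affirmatively. With (1.1), it gives $\Lambda_{n,k}(X)\asymp k$ for every normed space of dimension at least two, as soon as $k\ge\exp(C(\log\log n)^2)$.

Since convex hulls are preserved, the transfer argument of [8, §5] applies unchanged. Thus the bound holds, multiplied by $K$, in every metric space with a $K$-Lipschitz barycenter. In particular, it holds in Hadamard spaces and complete Busemann-convex spaces.

The heart of the proof is a selection theorem, in which $W_1$ is the Wasserstein distance.

**Theorem 2.** *For every metric space $M$ and $n\ge2$ there are probability measures $P_A$ supported in $A$, for $A\in M(n)$, such that*
$$W_1(P_A,P_B)\le C\exp\big(C(\log\log n)^2\big)\,d_H(A,B).$$
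*For $M=\ell_1$, every such assignment has Lipschitz constant at least $c\log n$.*

The results of [8] yield the constant $O(n^2)$ here. Weightings that are insensitive to near-duplicate points have also been studied axiomatically [4].

**Theorem 3.** *If $X$ is a Hilbert space of dimension $2\le d\le\infty$, then for all $1\le k<n$,*
$$\Lambda_{n,k}(X)\asymp k+\sqrt{\min\{d,\log n\}}.$$
*The space of all nonempty compact subsets of $\mathbb R^d$ retracts onto $\mathbb R^d(k)$ with constant $O(k+\sqrt d)$.*

We do not determine the exact order of the term $n^{o(1)}$ in Theorems 1 and 2.

**Outline.** Counting measure is unstable because points can split. In §3 we first use Hall's theorem to build measures that are stable up to an additive error $\eta$. A Newton-type correction then replaces $\eta$ by about $\eta^{3/2}$, at polylogarithmic cost. After $O(\log\log n)$ corrections the error is smaller than every power of $1/n$. In §§4–5 we remove it by moving the mass onto isolated clusters and recursing inside them. Section 6 proves Theorem 1. Section 7 treats Hilbert spaces and the lower bounds.

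## 2. Tools

In §§2–6, $X$ is a normed space and $A,B\in X(n)$. We assume that $n$ exceeds a suitable absolute constant, since smaller $n$ follow by restriction. Put
$$\ell=\log n,\qquad Q=\exp\big((\log\ell)^2\big).$$
All measures on $X$ and its powers are finitely supported, and $\mu(g)=\int g\,d\mu$.

**Paths.** There are maps from $A$ and from $B$ onto a common set that move points by at most $d_H(A,B)$ [8, Lemma 3.4]. Moving points along segments, we join $A$ to $B$ by a $2d_H(A,B)$-Lipschitz path $[0,1]\to X(n)$. Consequently, for a map $F$ from $X(n)$ to a metric space,
$$\limsup_{B\to A}\frac{\operatorname{dist}(F(A),F(B))}{d_H(A,B)}\le K\ \text{ for every }A\quad\Longrightarrow\quad \operatorname{Lip}F\le2K. \tag{2.1}$$

**A distance between measures.** For a positive function $g$, let $[g]=\operatorname{Lip}(\log g)$. For functions of several variables, Lipschitz bounds refer to each variable separately. For nonzero positive measures $\mu,\nu$ and $t>0$, let $D_t(\mu,\nu)$ be the least $\delta$ such that
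$$|\log\mu(g)-\log\nu(g)|\le\lambda\delta\qquad\text{whenever }\lambda\ge1/t\text{ and }[g]\le\lambda .$$
This satisfies the triangle inequality and increases with $t$. We use four elementary rules.

**(R1) Positive expressions.** The quantity $[\,\cdot\,]$ is subadditive under products and quotients. A common bound on it is preserved by sums, integrals and infima. Suppose $D_t(\mu,\nu)\le\delta$ and $\lambda\ge1/t$. Consider a positive expression built from these operations, with $j$ integrations against $\mu$ whose integrands have $[\,\cdot\,]\le\lambda$. Replacing $\mu$ by $\nu$ changes its logarithm by at most $j\lambda\delta$. To see this, replace one integration at a time.

**(R2) Signed integrands.** Suppose $D_t(\mu,\nu)\le\delta$, $\Lambda\ge1/t$ and $\Lambda\delta\lesssim1$. If $|\theta|\le1$ and $\operatorname{Lip}\theta,[G]\lesssim\Lambda$, then
$$|\mu(\theta G)-\nu(\theta G)|\lesssim\Lambda\delta\,\mu(G).$$
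Indeed, $\theta G=(2+\theta)G-2G$.

**(R3) Differences.** If $[g]\le\lambda$ and $r>0$, put
$$G_r(x,y)=\min\{1,\lambda(r+\|x-y\|)\}\,\big(g(x)+g(y)\big).$$
Then $g(y)-g(x)=\theta G_r$, where $|\theta|\le1$ and $\operatorname{Lip}\theta,[G_r]\le2\max\{\lambda,1/r\}$. Indeed, $\theta$ is the quotient of $\tanh(\frac12\log\frac{g(y)}{g(x)})$ by the displayed minimum. Both are $\lambda$-Lipschitz, and the minimum is at least $\min\{1,\lambda r\}$.

**(R4) McShane regularization.** Suppose real functions $\phi_A$ satisfy $|\phi_A-\phi_B|\le Kd_H(A,B)+\kappa$. Then
$$\tilde\phi_A=\inf_B\big(\phi_B+Kd_H(A,B)\big)$$
is $K$-Lipschitz in $A$ and satisfies $\phi_A-\kappa\le\tilde\phi_A\le\phi_A$. It inherits any common Lipschitz bound of the functions $\phi_B$.

**Kernels.** A measure is *$H$-balanced on $A$* if its support is $A$, its atoms are at least $e^{-H}$, and its mass is at most $e^H$. Such a measure satisfies
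$$e^{-H}\max_Ag\le\mu(g)\le e^H\max_Ag \tag{2.2}$$
for all $g>0$. Define
$$p_{\mu,r}(a,x)=\frac{e^{-\|a-x\|/r}}{\int e^{-\|a-z\|/r}\,d\mu(z)} .$$
Its logarithm is $2/r$-Lipschitz in $a$ and $1/r$-Lipschitz in $x$. If (2.2) holds whenever $[g]\le1/r$, then
$$\int e^{\|a-x\|/r}p_{\mu,r}(a,x)\,d\mu(x)\le e^{2H}\qquad(a\in A). \tag{2.3}$$

## 3. Approximately stable measures

Let $L\ge1$, $0<\eta\le1$ and $H\ge\log(n/\eta)$. An *$(L,\eta,H)$-system* is a family of measures $\mu_A$, each $H$-balanced on $A$, such that
$$D_1(\mu_A,\mu_B)\le L\,d_H(A,B)+\eta .$$
By subdividing paths, it suffices to check that $D_1(\mu_A,\mu_B)\le\eta$ whenever $d_H(A,B)\le2\eta/L$.

The first system adapts the construction of Haar measure from Hall's marriage theorem (see [12, Chapter 1]).

**Lemma 3.1.** *For $0<\eta\le1$ there is a $(50H/\eta,\eta,H)$-system with $H=\log(5n/\eta)$.*

*Proof.* Put $\theta=\eta/5$ and $\delta=\theta/H$. For $s>0$, let $N_{A,s}$ be a subset of $A$ of maximum cardinality whose pairwise distances exceed $s$. Choose it piecewise constant in $s$, and put $N_{A,s}=A$ for $s\le0$. Let $\nu_{A,s}$ be counting measure on $N_{A,s}$. The measure
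$$\mu_A=\frac1\delta\int_{-\infty}^{\theta}e^{(s-\theta)/\delta}\,\nu_{A,s}\,ds$$
is $H$-balanced on $A$.

Let $\varepsilon=d_H(A,B)\le\delta\theta$, let $s>0$, and let $S\subset N_{B,s+2\varepsilon}$. Remove from $N_{A,s}$ the points within $s+\varepsilon$ of $S$. For each point of $S$, insert a point of $A$ within $\varepsilon$ of it. The pairwise distances still exceed $s$, so at least $|S|$ points were removed. By Hall's theorem, there is an injection $N_{B,s+2\varepsilon}\to N_{A,s}$ moving points by at most $s+\varepsilon$.

Let $[g]\le\lambda$ with $\lambda\ge1$. By the injection, the range $s>2\varepsilon$ contributes at most $e^{2\theta+\lambda\theta}\mu_A(g)$ to $\mu_B(g)$. Each $N_{A,s}$ with $s\le\theta$ is $\theta$-dense in $A$, so the remaining range contributes at most
$$e^{2\theta-H}\,n\max_Bg\le\theta e^{2\theta+2\lambda\theta}\mu_A(g).$$
Thus $\mu_B(g)\le e^{5\lambda\theta}\mu_A(g)$. By symmetry, $D_1(\mu_A,\mu_B)\le\eta$. Finally, $\delta\theta=2\eta/L$ for $L=50H/\eta$. ∎

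**Proposition 3.2.** *There is an absolute constant $C_0$ with the following property. If an $(L,\eta,H)$-system exists and $C_0H^3\sqrt\eta\le1$, then a $(C_0H^3L,\ C_0H^3\eta^{3/2},\ C_0H)$-system exists.*

*Proof.* Put
$$\sigma=\sqrt\eta,\qquad\delta=\eta\sigma,\qquad\beta=H\sigma .$$
Call $A,B$ *close* if $L\,d_H(A,B)\le2\delta$. We must construct $O(H)$-balanced measures $\mu'_A$ with $D_1(\mu'_A,\mu'_B)\lesssim H^3\delta$ for close pairs.

**Step 1: using the system at two scales.** Denote the given system by $\mu^0_A$. Let $\nu_A$ be the image of $\mu^0_{A/\sigma}$ under $x\mapsto\sigma x$. Then $D_\sigma(\nu_A,\nu_B)\le L\,d_H(A,B)+\delta$. For $[f]\le2/\sigma$, put
$$E_A(f)=\inf_B e^{2Ld_H(A,B)/\sigma}\mu^0_B(f).$$
This functional is monotone and homogeneous. By (R4), $\log E_A(f)$ is $2L/\sigma$-Lipschitz in $A$, and $e^{-2\sigma}\mu^0_A(f)\le E_A(f)\le\mu_A^0(f)$. Define
$$d\mu_A(y)=E_A\big(p_{\nu_A,\sigma}(\cdot,y)\big)\,d\nu_A(y).$$
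This measure is $4H$-balanced on $A$. Its density has $[\,\cdot\,]\le1/\sigma$, and changes by a factor $e^{O(\delta/\sigma)}$ between close sets. Therefore
$$D_\sigma(\mu_A,\mu_B)\lesssim\delta\qquad\text{for close }A,B. \tag{3.1}$$

Let $[g]\le\lambda$. If $1\le\lambda\le1/\sigma$, then (2.3) and Jensen's inequality give $|\log(\mu_A(g)/\mu_A^0(g))|\le2\sigma+2\beta\lambda$. If $\lambda\ge1/\sigma$, then (2.2) bounds the same quantity by $5H\le5\beta\lambda$. Hence
$$D_1(\mu_A,\mu_B)\le L\,d_H(A,B)+11\beta\qquad\text{for all }A,B. \tag{3.2}$$

**Step 2: the correction.** Let $r_j=2^{-j}$ for $0\le j\le J$, where $J$ is maximal with $r_J\ge C_1\beta$. The constant $C_1\ge1$ is chosen below, and we take $C_0\ge C_1$. Note that $J+1\lesssim H$. With $p=p_{\mu_A,r_j}$, put
$$q_j^A(a,b)=\int\frac{p(a,x)\,p(b,x)}{\int p(z,x)\,d\mu_A(z)}\,d\mu_A(x).$$
This kernel is symmetric, $[q_j^A]\le2/r_j$, and $\int q_j^A(a,b)\,d\mu_A(b)=1$ for every $a\in X$. For $a,b\in A$, balancedness gives $q^A_j(a,b)\le e^{O(H)}e^{-\|a-b\|/r_j}$. By Jensen's inequality,
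$$\int\|a-b\|\,q_j^A(a,b)\,d\mu_A(b)\lesssim Hr_j\qquad(a\in A). \tag{3.3}$$

Set $q^A_{-1}=q^A_0$ and
$$\psi_j^A(a,x,y)=q^A_{j-1}(a,x)\,q^A_j(a,y),\qquad d\pi_j^A(x,y)=\mu_A(\psi^A_j)\,d\mu_A(x)\,d\mu_A(y).$$
Here and below, a measure applied to $\psi_j^A$ acts on the variable $a$. Both marginals of $\pi_j^A$ equal $\mu_A$.

Let $\Delta_0g(x,y)=g(y)$, and let $\Delta_jg(x,y)=g(y)-g(x)$ for $j\ge1$. Telescoping gives, for every $a\in X$,
$$\sum_{j=0}^J\iint\psi_j^A(a,x,y)\,\Delta_jg(x,y)\,d\mu_A(x)\,d\mu_A(y)=\int q_J^A(a,b)g(b)\,d\mu_A(b)=:Tg(a). \tag{3.4}$$

By (3.2) and (R1),
$$|\log\psi_j^A-\log\psi_j^B|\lesssim(L\,d_H(A,B)+\beta)/r_j.$$
Regularize $\log\psi_j^A$ by (R4), obtaining $\log\tilde\psi_j^A$. The functions $\phi_j^A=\log\mu_A(\tilde\psi_j^A)$ of $(x,y)$ satisfy the same estimate. Regularize them too, and put $e_j^A=\tilde\phi_j^A-\phi_j^A$. Then $\log\tilde\psi^A_j$ and $\tilde\phi^A_j$ are $O(L/r_j)$-Lipschitz in $A$, and
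$$|e_j^A|,\ \big|\log(\tilde\psi^A_j/\psi^A_j)\big|\lesssim\beta/r_j,\qquad \operatorname{Lip}e_j^A,\ [\tilde\psi_j^A]\lesssim1/r_j. \tag{3.5}$$
These constants do not depend on $C_1$. Define
$$\mu'_A(g)=\mu_A(g)+\sum_{j=0}^J\int e_j^A\,\Delta_jg\,d\pi_j^A .$$
The correction has density $O(\beta/r_J)$ with respect to $\mu_A$. Choose $C_1$ so that $\frac12\mu_A\le\mu'_A\le\frac32\mu_A$. Then $\mu'_A$ is $5H$-balanced.

**Step 3: cancellation.** Let $A,B$ be close, and put $\xi=\mu_B-\mu_A$. The Lipschitz bounds in $A$ give
$$e_j^B-e_j^A=-\log\Big(1+\frac{\xi(\tilde\psi^A_j)}{\mu_A(\tilde\psi^A_j)}\Big)+O(\delta/r_j).$$
By (3.1), the fraction is $O(\delta/\sigma)=O(\eta)$. By (3.5), we have $\tilde\psi^A_j-\psi^A_j=C(\beta/r_j)\theta\psi^A_j$ with $|\theta|\le1$ and $\operatorname{Lip}\theta\lesssim1/\sigma$. Hence (R2) gives
$$|\xi(\tilde\psi_j^A-\psi_j^A)|\lesssim(\eta\beta/r_j)\,\mu_A(\psi_j^A).$$
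Both $\eta^2$ and $\delta/r_j$ are at most $\eta\beta/r_j$, so
$$e_j^B-e_j^A=-\frac{\xi(\psi_j^A)}{\mu_A(\psi_j^A)}+R_j,\qquad|R_j|\lesssim\eta\beta/r_j .$$
Combining this with (3.4),
$$\mu'_B(g)-\mu'_A(g)=\xi(g-Tg)+\sum_j\int R_j\,\Delta_jg\,d\pi_j^A+\sum_j\int e_j^B\,\Delta_jg\,d(\pi_j^B-\pi_j^A). \tag{3.6}$$

Let $[g]\le\lambda$ with $\lambda\ge1$. If $\lambda\delta>1$, then (3.1) and $\mu'_A\asymp\mu_A$ already give $|\log(\mu'_B(g)/\mu'_A(g))|\lesssim\lambda\delta$. Assume therefore that $\lambda\delta\le1$, and put $\Lambda=\max\{\lambda,1/\sigma\}$.

By (R3), $\Delta_jg=\theta_jG_{r_j}$, where $|\theta_j|\le1$ and $\operatorname{Lip}\theta_j,[G_{r_j}]\lesssim\Lambda$. This also holds for $j=0$, because $G_1=g(x)+g(y)$.

By (3.3), $\pi_j^A(G_{r_j})\lesssim\min\{1,\lambda Hr_j\}\mu_A(g)$. For either value of $\Lambda$, it follows that
$$\Lambda\,\pi_j^A(G_{r_j})\lesssim\frac{\lambda Hr_j}{\sigma}\,\mu_A(g). \tag{3.7}$$
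For $j=J$, the same bound holds with $q_J^A\,d\mu_A\,d\mu_A$ in place of $\pi_J^A$.

By (R1) and (3.1), $D_\sigma(\pi_j^A,\pi_j^B)\lesssim\delta$. Using (R2), (3.5) and $\eta\le\Lambda\delta$, we bound the $j$th term of each sum in (3.6) by
$$C\Lambda\delta\,\frac{\beta}{r_j}\,\pi_j^A(G_{r_j})\lesssim H^2\lambda\delta\,\mu_A(g).$$
Finally, $(g-Tg)(a)=\int q_J^A(a,b)(g(a)-g(b))\,d\mu_A(b)$. Apply (R2) in the variable $a$, for each $b$. This gives
$$|\xi(g-Tg)|\lesssim\delta\,\frac{\lambda Hr_J}{\sigma}\,\mu_A(g)\lesssim H^2\lambda\delta\,\mu_A(g).$$
Altogether $\mu'_B(g)\le(1+CH^3\lambda\delta)\mu'_A(g)$. Take logarithms and interchange $A$ and $B$. ∎

**Corollary 3.3.** *There is an $(L,\eta,H)$-system with $L\le Q^{O(1)}$, $\eta\le e^{-\ell^2}$ and $H\le\ell^{O(1)}$.*

*Proof.* Start from Lemma 3.1 with $\eta_0=\ell^{-16}$, so that $H_0\le2\ell$. Iterate Proposition 3.2, maintaining the inequality $C_0H_i^3\le\eta_i^{-1/4}$. It holds initially. If it holds at step $i$, then the proposition applies, $\eta_{i+1}\le\eta_i^{5/4}$, and
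$$C_0H_{i+1}^3\le C_0^3\eta_i^{-1/4}\le\eta_i^{-5/16}\le\eta_{i+1}^{-1/4}.$$
After $O(\log\ell)$ steps, $\eta_i\le e^{-\ell^2}$. Throughout, $H_i=C_0^iH_0\le\ell^{O(1)}$. So the final $L$ is at most $\ell^{O(\log\ell)}$. ∎

## 4. Moving the mass onto isolated clusters

Put $t_i=1000^{-i}$ and $m=\lceil100\ell\rceil$, so that $t_m\ge n^{-700}$. A point $b\in A$ is *isolated at level $i$* if no point of $A$ is at a distance in $[t_i,10t_i]$ from $b$. It is *good* if it is isolated at some level $2\le i\le m$, and *bad* otherwise.

**Lemma 4.1.** *There are measures $\mu_A$ on $A$, and numbers $L_1\le Q^{O(1)}$, $\eta_1\le e^{-\ell^2/2}$ and $H\le\ell^{O(1)}$, with the following properties.*

*(a) $D_1(\mu_A,\mu_B)\le L_1d_H(A,B)+\eta_1$.*

*(b) If $[g]\le1$, then $\mu_A(g)=e^{O(H)}\max_Ag$ and $\mu_A(g\mathbf 1_{\rm bad})\le n^{-30}\mu_A(g)$.*

*(c) Every point of $A$ is within $n^{22}t_m$ of a good point.*

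*(d) If $2t_1\le\operatorname{diam}A\le10t_1$, every ball of radius $t_1/20$ centered in $A$ has mass at most $0.7\,\mu_A(X)$.*

*Proof.* Let $\nu_A$ be the system of Corollary 3.3, and let $h=100H$. Put $\varphi_0(s)=-s$ and $\varphi_1(s)=\min\{s,1,11-s\}$. Define
$$k_i^A(x,y)=\frac12\sum_{j=0}^1\frac{\exp\big(h\varphi_j(\|x-y\|/t_i)\big)}{\int\exp\big(h\varphi_j(\|x-z\|/t_i)\big)\,d\nu_A(z)} .$$
Run a Markov chain $x_0,\dots,x_m$ on $A$ whose $i$th step has kernel $k_i^A(x,y)\,d\nu_A(y)$. Start it from the unnormalized measure $\nu_A$. Let $\mu_i^A$ be the distribution of $x_i$, and put $\mu_A=\mu_m^A$.

Let $s=\|x_i-x_{i-1}\|/t_i$. Since $\varphi_j(0)=0$ and $\varphi_j(s)\le11-s$,
$$\mathbb E[e^{hs}\mid x_{i-1}]\le e^{12h}. \tag{4.1}$$
By Jensen's inequality,
$$\big|\log\big(\mu_i^A(g)/\mu_{i-1}^A(g)\big)\big|\le12\lambda t_i\qquad\text{if }[g]\le\lambda\le1/t_i. \tag{4.2}$$
Call a step *long* if $s>13$. This has probability at most $e^{-h}$. If no step is long, then $\|x_m-x_i\|\le t_i/50$ for all $i$.

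*Proof of (b)–(d).* Suppose $b\in A$ is not isolated at level $i$. We claim that, from any $x\in A$, step $i$ lands within $t_i/10$ of $b$ with probability at most $2/3$.

If $\|x-b\|>t_i/5$, such landing points have $\varphi_0\le-1/10$, whereas $\varphi_0=0$ at $z=x$. Otherwise they have $\varphi_1\le3/10$, whereas $\varphi_1\ge4/5$ at some $z\in A$. In both cases, one of the two kernels gives these points probability at most $e^{2H-h/10}$. The claim follows.

Let $I$ be a set of levels, and start the chain at any point at a time before $\min I$. Summing over the possible values of $x_m$, we get
$$\mathbb P(\text{some step is long, or $x_m$ is isolated at no level of }I)\le me^{-h}+n(2/3)^{|I|}. \tag{4.3}$$

For (c), let $I$ consist of the last $m_0=\lceil3\ell\rceil$ levels, and start at time $m-m_0$. The bound in (4.3) is less than $1$, and $t_{m-m_0}\le n^{22}t_m$.

For (b), take $I=\{2,\dots,m\}$. From any $x_0$, the point $x_m$ is bad with probability at most $n^{-39}$. By (4.1), $\mathbb Ee^{5\|x_m-x_0\|}\lesssim1$. Hölder's inequality gives $\mu_A(g\mathbf 1_{\rm bad})\lesssim n^{-31}\nu_A(g)$. Also $\mu_A(g)\asymp\nu_A(g)$ by (4.2).

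In case (d), no point is isolated at level $1$. So the claim bounds the probability of the ball by $2/3+me^{-h}$.

*Proof of (a).* Let $\pi_i^A$ be the distribution of $(x_{i-1},x_i)$. The distribution of $(x_0,\dots,x_i)$ has density $\prod_{j\le i}k_j^A$ with respect to $\nu_A^{\otimes(i+1)}$. This density has $[\,\cdot\,]\lesssim h/t_i$. By (R1),
$$D_{t_i}(\pi_i^A,\pi_i^B)\le\delta:=Cmh\,(L\,d_H(A,B)+\eta).$$

Let $[g]\le\lambda$ with $\lambda\ge1$. Let $i_0\in\{0,\dots,m\}$ be maximal with $\lambda t_{i_0}\ge1$. Then $|\log(\mu^A_{i_0}(g)/\mu^B_{i_0}(g))|\le\lambda\delta$. By (4.2), $\mu^A_i(g)\asymp\mu^A_{i_0}(g)$ for $i\ge i_0$, and likewise for $B$. This settles the case $\lambda\delta\ge1$.

Otherwise all these quantities are comparable to $\mu_A(g)$. For $i>i_0$, (4.1) gives
$$\pi_i^A(G_{t_i})+\pi_i^B(G_{t_i})\lesssim\lambda t_i\,\mu_A(g).$$
Hence
$$\Big|\int(g(y)-g(x))\,d(\pi_i^A-\pi_i^B)\Big|\lesssim\lambda\delta\,\mu_A(g).$$
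This follows from (R2) and (R3) if $\delta\le t_i$, and from the triangle inequality if $\delta>t_i$. Summing over $i>i_0$ gives $D_1(\mu_A,\mu_B)\lesssim m\delta$. ∎

## 5. Removing the additive error

Suppose $\varepsilon=d_H(A,B)$ is less than a third of every distance between distinct points of $A$. For $S\subset A$, write $S'$ for the set of points of $B$ within $\varepsilon$ of $S$. The sets $\{a\}'$ partition $B$, and $d_H(S,S')\le\varepsilon$.

A *test* for $A$ consists of a function $g$ with $[g]\le1$ and numbers $\gamma_S\in[\min_Sg,\max_Sg]$, one for each nonempty $S\subset A$.

**Proposition 5.1.** *There are $1\le L_2\le Q^{O(1)}$ and weights $w_S(A)\ge0$, for $\emptyset\ne S\subset A$, which vanish unless $\operatorname{diam}S\le3t_2$ and have the following properties.*

*(i) For every test, $\sum_Sw_S(A)\gamma_S=e^{O(H)}\max_Ag$.*

*(ii) For all $B$ in a neighborhood of $A$, only sets of the form $S'$ have positive weight for $B$, and every test for $A$ satisfies*
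$$\Big|\sum_S\big(w_{S'}(B)-w_S(A)\big)\gamma_S\Big|\le L_2\,d_H(A,B)\sum_Sw_S(A)\gamma_S .$$

*(iii) If $2t_1\le\operatorname{diam}A\le10t_1$, then $\sum_{S\ni a}w_S(A)\le\frac34\sum_Sw_S(A)$ for each $a\in A$.*

*Proof.* **Clusters.** We use a random threshold, as in the method of random partitions (see [10]). For $u\in[2,3]$ and $2\le i\le m$, a nonempty $S\subset A$ is a *$(u,i)$-cluster* if
$$\operatorname{diam}S<ut_i<\tfrac12\operatorname{dist}(S,A\setminus S),$$
where $\operatorname{dist}(S,\emptyset)=\infty$. For fixed $u$, intersecting clusters are nested, and the one with smaller $i$ contains the other. Let $\mathcal T(A,u)$ be the family of maximal clusters.

Call a family $\mathcal T$ of disjoint nonempty subsets of $A$ *admissible* if it covers all good points and each $S\in\mathcal T$ satisfies
$$\operatorname{diam}S\le4t_2,\qquad\operatorname{dist}(S,A\setminus S)\ge\max\{\operatorname{diam}S,t_m\}.$$
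If $b$ is isolated at level $i$, then $\{a\in A:\|a-b\|<t_i\}$ is a $(u,i)$-cluster for every $u$. Hence $\mathcal T(A,u)$ is admissible.

**Weights on an admissible family.** Let $r_j=2^{-j}/\ell$ for $0\le j\le J$, where $J$ is minimal with $r_J\le n^{-3}t_m$. Thus $J\lesssim\ell$ and $\eta_1/r_J\le r_J$. With $\mu_A$ from Lemma 4.1, put
$$\chi_S^j(x)=\frac{e^{-\operatorname{dist}(x,S)/r_j}}{\sum_{T\in\mathcal T}e^{-\operatorname{dist}(x,T)/r_j}},\qquad E_{A,j}(f)=\inf_Be^{3L_1d_H(A,B)/r_j}\mu_B(f).$$
For $S,T\in\mathcal T$, define recursively
$$v_S^0=E_{A,0}(\chi_S^0),\qquad \pi_j(S,T)=v_S^{j-1}\,\frac{E_{A,j}(\chi_S^{j-1}\chi_T^j)}{\sum_{U\in\mathcal T}E_{A,j}(\chi_S^{j-1}\chi_U^j)},\qquad v_T^j=\sum_S\pi_j(S,T).$$
All arguments of $E_{A,j}$ have $[\,\cdot\,]\le3/r_j$. By (R4) and induction, with errors that sum geometrically,
$$\pi_j(S,T)=e^{O(\eta_1/r_j)}\mu_A(\chi_S^{j-1}\chi_T^j),\qquad v_S^j=e^{O(\eta_1/r_j)}\mu_A(\chi_S^j). \tag{5.1}$$
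Write $v_S(A,\mathcal T)=v_S^J$, with value $0$ for $S\notin\mathcal T$. Define
$$w_S(A)=\int_2^3v_S(A,\mathcal T(A,u))\,du .$$

**Basic estimates.** Fix a test, and put $\Phi(\mathcal T)=\sum_Sv_S(A,\mathcal T)\gamma_S$. For $a\in A$, let $\gamma_{\mathcal T}(a)=\gamma_S$ if $a\in S\in\mathcal T$. If $a$ is uncovered, let $\gamma_{\mathcal T}(a)=g(a)$. In both cases $\gamma_{\mathcal T}(a)\asymp g(a)$.

For $S\in\mathcal T$, admissibility gives
$$|\log(\gamma_S/\gamma_{\mathcal T}(a))|\le3\operatorname{dist}(a,S).$$
Also $\chi_S^j(a)\le e^{-(\operatorname{dist}(a,S)-d_0)/r_j}$, where $d_0=\operatorname{dist}(a,\bigcup\mathcal T)$. By Lemma 4.1(c), $d_0\le n^{22}t_m\mathbf 1_{\rm bad}(a)$. It follows that
$$\sum_S\chi_S^j(a)\,|\gamma_S-\gamma_{\mathcal T}(a)|\lesssim(d_0+r_j\ell)\,g(a).$$
Indeed, sets with $\operatorname{dist}(a,S)\le d_0+2r_j\ell$ satisfy $|\gamma_S-\gamma_{\mathcal T}(a)|\lesssim(d_0+r_j\ell)g(a)$. Each other set contributes $O((d_0+r_j)/n)\,g(a)$.

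Integrate against $\mu_A$. By Lemma 4.1(b), the term $d_0$ contributes at most $n^{-8}t_m\mu_A(g)\le r_J\mu_A(g)$. With (5.1), we obtain
$$\sum_Sv_S^0\gamma_S\lesssim\mu_A(g),\qquad\sum_{S,T}\pi_j(S,T)|\gamma_T-\gamma_S|\lesssim r_j\ell\,\mu_A(g), \tag{5.2}$$
$$|\Phi(\mathcal T)-\mu_A(\gamma_{\mathcal T})|\lesssim r_J\ell\,\mu_A(g). \tag{5.3}$$
In particular $\Phi(\mathcal T)\asymp\mu_A(g)$, which proves (i).

For (iii), note that $\chi_S^J\le e^{-n^3}$ at good points outside $S$. By (5.1) and Lemma 4.1(b),(d),
$$v_S^J\le(0.7+o(1))\mu_A(X),\qquad\sum_Sv_S^J=(1+o(1))\mu_A(X)$$
as $n\to\infty$. Each point lies in at most one member of $\mathcal T(A,u)$, so (iii) follows.

**Proof of (ii).** Let $\varepsilon=d_H(A,B)$ be small in terms of $A$ and $n$. Every cluster of $B$ is a union of sets $\{a\}'$. Hence $\mathcal T(B,u)=\{S':S\in\mathcal T_u^*\}$ for a family $\mathcal T_u^*$ of subsets of $A$. For small $\varepsilon$, this family is admissible for every $u$. Write $\mathcal T_u=\mathcal T(A,u)$.

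First compare $(B,\mathcal T(B,u))$ with $(A,\mathcal T_u^*)$. Corresponding functions $\chi^j$ differ by a factor $e^{O(\varepsilon/r_j)}$. By (R4) and induction, corresponding numbers $v^j$ and $\pi_j$ differ by a factor $e^{O(L_1\varepsilon/r_j)}$. Now
$$\sum_Sv_S^J\gamma_S=\sum_Sv_S^0\gamma_S+\sum_{j=1}^J\sum_{S,T}\pi_j(S,T)(\gamma_T-\gamma_S).$$
So (5.2) gives
$$\Big|\sum_Sv_{S'}(B,\mathcal T(B,u))\gamma_S-\Phi(\mathcal T_u^*)\Big|\lesssim L_1\ell^2\varepsilon\,\mu_A(g). \tag{5.4}$$

Next compare $\mathcal T_u^*$ with $\mathcal T_u$. Put $S_{a,i}=\{x\in A:\|x-a\|\le3.5\,t_i\}$. If $a\in S$, and $S$ or $S'$ is a $(u,i)$-cluster, then $S=S_{a,i}$. Let $U_{a,i}$ be the set of $u$ for which exactly one of $S_{a,i}$ and $S'_{a,i}$ is a $(u,i)$-cluster. It has measure $O(\varepsilon/t_i)$. In particular, $\mathcal T_u=\mathcal T_u^*$ outside a set of measure $O(n\varepsilon/t_m)$.

Suppose $\gamma_{\mathcal T_u}(a)\ne\gamma_{\mathcal T_u^*}(a)$. Take the least $i$ for which $S_{a,i}$ or $S'_{a,i}$ is a $(u,i)$-cluster. Then $u\in U_{a,i}$. Both values lie between the extremes of $g$ on $S_{a,i}$, so they differ by $O(t_i)g(a)$. Therefore
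$$\int_2^3|\gamma_{\mathcal T_u}(a)-\gamma_{\mathcal T_u^*}(a)|\,du\lesssim m\varepsilon\,g(a).$$
By (5.3),
$$\int_2^3|\Phi(\mathcal T_u)-\Phi(\mathcal T_u^*)|\,du\lesssim\Big(m\varepsilon+\frac{n\varepsilon}{t_m}r_J\ell\Big)\mu_A(g)\lesssim\ell\varepsilon\,\mu_A(g).$$
Together with (5.4), this proves (ii). ∎

We now fix the function $\alpha(s)=(1-|\log_2s|)^+$. It satisfies $\sum_{t\in2^{\mathbb Z}}\alpha(s/t)=1$ for all $s>0$.

**Proof of the upper bound in Theorem 2.** Embed $M$ isometrically in a normed space $X$. Put $P_{\{a\}}=\delta_a$. For $|A|\ge2$, define
$$b_S(A)=\sum_{t\in2^{\mathbb Z}}\alpha\Big(\frac{\operatorname{diam}A}{4t_1t}\Big)\frac{w_{S/t}(A/t)}{\sum_Tw_T(A/t)},\qquad P_A=\sum_Sb_S(A)P_S .$$
Only scales with $2t_1<\operatorname{diam}(A/t)<8t_1$ occur. So only proper subsets $S$ occur, and the recursion is well defined. We have $\sum_Sb_S(A)=1$, and (iii) gives $\sum_{S\ni a}b_S(A)\le3/4$.

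For a suitable $K=O(L_2)$, we prove by induction on $|A|$ that
$$\limsup_{B\to A}\frac{W_1(P_A,P_B)}{d_H(A,B)}\le1+K\log|A|. \tag{5.5}$$
This is clear for singletons. Let $|A|\ge2$, let $\varepsilon=d_H(A,B)$ be small, and let $f$ be $1$-Lipschitz and vanish at a point of $A$. Then
$$P_B(f)-P_A(f)=\sum_Sb_{S'}(B)\big(P_{S'}(f)-P_S(f)\big)+\sum_S\big(b_{S'}(B)-b_S(A)\big)P_S(f).$$

The second sum is $O(L_2\varepsilon)$. Indeed, at most three scales $t$ occur, and their coefficients $\alpha$ change by $O(\varepsilon/\operatorname{diam}A)$. At each scale, apply the rescaled property (ii) twice. Use first $g=1$, and then $g=2+\max\{-1,\min\{1,f/t\}\}$ with $\gamma_S=P_S(g)=2+P_S(f)/t$.

For the first sum, note that
$$\sum_Sb_{S'}(B)|S|=\sum_{a\in A}\sum_{S\ni a}b_{S'}(B)\le\tfrac34|A|.$$
By induction and concavity of the logarithm, the first sum is at most $\varepsilon(1+K\log(\frac34|A|))+o(\varepsilon)$, uniformly in $f$. Choose $K$ so that $K\log(4/3)\,\varepsilon$ absorbs the second sum. Kantorovich–Rubinstein duality gives (5.5). By (2.1), $\operatorname{Lip}P\lesssim L_2\ell\le Q^{O(1)}$. ∎

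**Corollary 5.2.** *There are $4\le\sigma\le Q^{O(1)}$, $H\le\ell^{O(1)}$ and measures $\nu_A$ on $A$ such that, whenever $[g]\le3/\sigma$,*
$$|\log\nu_A(g)-\log\nu_B(g)|\le d_H(A,B),\qquad e^{-H}\max_Ag\le\nu_A(g)\le e^H\max_Ag .$$

*Proof.* First take $\nu_A=\sum_Sw_S(A)P_S$, with $[g]\le1$ and $\gamma_S=P_S(g)$. Property (i) gives the second estimate, after enlarging $H$.

For $B$ near $A$, the relevant sets $S\cup S'$ have diameter at most $1$. Hence
$$|P_{S'}(g)-P_S(g)|\lesssim\operatorname{Lip}(P)\,d_H(A,B)\,P_S(g).$$
By (ii) and (2.1), $\log\nu_A(g)$ is $L_3$-Lipschitz in $A$, for some $2\le L_3\le Q^{O(1)}$. Dilate the whole family by $L_3$, and put $\sigma=3L_3$. ∎

## 6. Proof of Theorem 1

Let $\mathcal A$ be the family of sets in $X(n)$ that are covered by $k$ closed unit balls. The next lemma holds for all $n>k$.

**Lemma 6.1.** *Let $K\ge1$. Suppose points $y_A(a)\in\operatorname{conv}A$ are given for $a\in A\in\mathcal A$, such that:*

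1. *$y_A(a)=y_A(a')$ if $\|a-a'\|\le2$;*
2. *$\|y_A(a)-a\|\le K$;*
3. *$\|y_A(a)-y_B(b)\|\le K\varepsilon$ if $d_H(A,B)\le\varepsilon$, $\|a-b\|\le\varepsilon$ and $\varepsilon\le1/10$.*

*Then there is an $O(K)$-Lipschitz retraction $r:X(n)\to X(k)$ with $r(A)\subset\operatorname{conv}A$.*

*Proof.* The function $\rho(A)=\operatorname{dist}(A,X(k))$ is $1$-Lipschitz and vanishes exactly on $X(k)$. There we put $r(A)=A$. Elsewhere, put
$$Y_A(a)=\sum_{t\in2^{\mathbb Z}}\alpha\big(4\rho(A)/t\big)\,t\,y_{A/t}(a/t),\qquad r(A)=\{Y_A(a):a\in A\}.$$
Only scales with $2\rho(A)<t<8\rho(A)$ occur. The set $A$ is covered by $k$ balls of radius $2\rho(A)$, and $Y_A$ is constant on each of them. So $|r(A)|\le k$.

We have $d_H(r(A),A)\le8K\rho(A)$. This gives the Lipschitz estimate when $\varepsilon=d_H(A,B)\ge\rho(A)/10$.

Otherwise, every scale occurring for $A$ or $B$ satisfies $1.8\rho(A)<t<8.8\rho(A)$. Then $A/t,B/t\in\mathcal A$, and the coefficients change by $O(\varepsilon/\rho(A))$. Properties 2 and 3 give $\|Y_A(a)-Y_B(b)\|\lesssim K\varepsilon$ whenever $\|a-b\|\le\varepsilon$. ∎

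Let $S_s^A(a)$ be the component of $a$ in the graph on $A$ that joins points at distance at most $s$. Call a set *linked* if its own graph is connected for $s=4$. Linked subsets of a set in $\mathcal A$ have diameter $O(k)$.

In the situation of property 3, for $2\le s\le3$, put $S_s^*=\{x\in A:\operatorname{dist}(x,S_s^B(b))\le\varepsilon\}$. This set is linked, and
$$d_H(S_s^*,S_s^B(b))\le\varepsilon,\qquad S^A_{s-2\varepsilon}(a)\subset S_s^*\subset S^A_{s+2\varepsilon}(a). \tag{6.1}$$

We now construct centers of linked sets that have small total variation along increasing chains.

Let $A\in\mathcal A$. Take $\nu_A$, $\sigma$ and $H$ from Corollary 5.2, and write $p_A=p_{\nu_A,\sigma}$. Say that a positive measure $\zeta$ on $X$ *covers* $S$ if $\int e^{-\|a-x\|}\,d\zeta(x)\ge1$ for all $a\in S$. For linked $S\subset A$, define
$$h_{A,S}(y)=\inf_{\zeta\text{ covers }S}\int p_A(x,y)\,d\zeta(x),\qquad d\omega_{A,S}=h_{A,S}\,d\nu_A .$$
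The measure $\omega_{A,S}$ increases with $S$. Let $M(S)$ be its mass, and let $c_A(S)\in\operatorname{conv}A$ be its barycenter.

**Mass and tails.** The set $S$ has a $2$-dense subset $T$ with $|T|\le k$, and $e^2\sum_{x\in T}\delta_x$ covers $S$. Hence $M(S)\le e^2k$. By (2.3), also $\int e^{\operatorname{dist}(y,S)/\sigma}d\omega_{A,S}\le ke^{2H+2}$. With $\tau=\sigma\log(e^{2H+2}\sigma n^2)\le Q^{O(1)}$, this gives
$$\int(\operatorname{dist}(y,S)-\tau)^+\,d\omega_{A,S}(y)\le1/n. \tag{6.2}$$

For a lower bound, let $x_0$ be an endpoint of a diameter of $S$. For each integer $1\le i\le\operatorname{diam}S$, choose $x_i\in S$ with $|\,\|x_i-x_0\|-i\,|\le4$. Since $[p_A]\le1/2$,
$$\sum_ie^{-\|x_i-x\|}p_A(x_i,y)\le p_A(x,y)\sum_ie^{-\|x_i-x\|/2}\lesssim p_A(x,y).$$
Integrating against a covering measure gives $h_{A,S}\gtrsim\sum_ip_A(x_i,\cdot)$. Thus
$$1+\operatorname{diam}S\lesssim M(S)\lesssim k. \tag{6.3}$$
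By (6.2) and (6.3), for $a\in S$,
$$\|c_A(S)-a\|\le\frac1{M(S)}\int\|y-a\|\,d\omega_{A,S}\lesssim\operatorname{diam}S+\tau. \tag{6.4}$$

**Nested sets.** If $S\subsetneq T\subset A$ are linked, then
$$M(T)\big(c_A(T)-c_A(S)\big)=\int\big(y-c_A(S)\big)\,d(\omega_{A,T}-\omega_{A,S}).$$
The measure on the right is positive. By (6.3) and (6.4), the integrand has norm $O(M(T)+\tau)+(\operatorname{dist}(y,T)-\tau)^+$. Using (6.2), we get
$$\|c_A(T)-c_A(S)\|\lesssim V(T)-V(S),\qquad V(S):=M(S)+\tau\log M(S)+|S|/n. \tag{6.5}$$
The function $V$ is increasing. By (6.3), its oscillation is $O(k+\tau\ell)$.

**Nearby sets.** Let $S\subset A$ and $T\subset B$ be linked, with $d_H(A,B),d_H(S,T)\le\varepsilon\le1/10$. Then $|\log(p_A/p_B)|\le\varepsilon$. If $\zeta$ covers one of $S,T$, then $e^\varepsilon\zeta$ covers the other. So $|\log(h_{A,S}/h_{B,T})|\le2\varepsilon$. Since $[h_{A,S}]\le1/\sigma$,
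$$|\log\omega_{A,S}(g)-\log\omega_{B,T}(g)|\le3\varepsilon\qquad\text{whenever }[g]\le2/\sigma .$$
Apply this to $g=1$ and to $g(y)=\sigma+\|y-a\|\pm f(y-a)$, where $a\in S$ and $f$ is a linear functional of norm one. With (6.4), this yields
$$\|c_A(S)-c_B(T)\|\lesssim(k+\tau)\varepsilon. \tag{6.6}$$

**Conclusion.** Put
$$y_A(a)=\int_2^3c_A(S_s^A(a))\,ds.$$
Property 1 of Lemma 6.1 is clear, and property 2 follows from (6.4). By (6.1), (6.5) and (6.6),
$$\|y_A(a)-y_B(b)\|\lesssim(k+\tau)\varepsilon+\int_2^3\Big(V(S^A_{s+2\varepsilon}(a))-V(S^A_{s-2\varepsilon}(a))\Big)ds\lesssim(k+\tau\ell)\varepsilon .$$
So the lemma applies with $K=O(k+\tau\ell)$. Since $\tau\ell\le Q^{O(1)}$, Theorem 1 follows. ∎

## 7. Hilbert spaces and lower bounds

### The upper bound in Theorem 3

Put $N=\sqrt{\min\{d,\log n\}}$. Let $G$ be a standard Gaussian vector in a finite-dimensional subspace containing the sets under consideration, and let $h_S=\max_{x\in S}\langle G,x\rangle$.

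The classical Steiner point $\operatorname{st}(S)=\mathbb E[h_SG]$ does not depend on the subspace. By Gaussian integration by parts, it is the expected maximizer, so it lies in $\operatorname{conv}S$. We use two standard facts:

- $\|\mathbb E[ZG]\|\le\|Z\|_{L^2}$ for every real random variable $Z$.
- $\|\max_v|\langle G,v\rangle|\|_{L^2}\lesssim N$ when $v$ ranges over at most $n^2$ vectors of norm at most $1$.

For $a\in A\in\mathcal A$, put $y_A(a)=\int_2^3\operatorname{st}(S_s^A(a))\,ds$ and $Z=h_{S_4^A(a)}-\langle G,a\rangle$.

The set $S_4^A(a)$ has a $2$-dense subset of at most $k$ points. This subset has a spanning tree with edges of length at most $8$. Summing $|\langle G,\cdot\rangle|$ over the edges and using the second fact, we get $\|Z\|_{L^2}\lesssim k+N$. Thus $\|y_A(a)-a\|\lesssim k+N$.

In the situation of property 3 of Lemma 6.1, let
$$Z'=\max\{|\langle G,x-x'\rangle|:\ x\in A,\ x'\in B,\ \|x-x'\|\le\varepsilon\}.$$
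By (6.1) and monotonicity of $h_S$ in $S$,
$$\Big|\int_2^3\big(h_{S_s^B(b)}-h_{S_s^A(a)}\big)\,ds\Big|\le Z'+2\varepsilon Z .$$
So $\|y_A(a)-y_B(b)\|\lesssim(k+N)\varepsilon$, and Lemma 6.1 gives the upper bound.

The resulting map does not depend on $n$. In $\mathbb R^d$ it is $O(k+\sqrt d)$-Lipschitz on all finite sets, so it extends by density to compact sets. ∎

### Encoding weighted sets

Let $\mathcal N$ be a subset of a normed space. For a finitely supported $u:\mathcal N\to[0,1]$ with $\max u=1$, put
$$A(u)=\big\{z'+\min\{1,3u_z\}\,(3u_{z'}-2)^+\,(z-z')\ :\ z,z'\in\mathcal N,\ u_{z'}\ge\tfrac12\big\}.$$
This set lies in $\operatorname{conv}(\operatorname{supp}u)$ and has at most $|\operatorname{supp}u|^2$ points. If $\|u-v\|_\infty\le1/6$, then
$$d_H(A(u),A(v))\le6\|u-v\|_\infty\operatorname{diam}(\operatorname{supp}u\cup\operatorname{supp}v). \tag{7.1}$$

To prove this, consider the point of $A(u)$ given by a pair $(z,z')$. If $v_{z'}\ge1/2$, compare it with the point of $A(v)$ given by the same pair. Otherwise $u_{z'}\le2/3$, so the point is $z'$. Since $v_{z'}\ge1/3$, it belongs to $A(v)$ through the pair $(z',z'')$, where $v_{z''}=1$.

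### The lower bound in Theorem 3

Let $E=\ell_2^q$, and let $r:E(81^q)\to E$ be an $L$-Lipschitz retraction. We first show that $L\gtrsim\sqrt q$, by linearizing in the manner of Lindenstrauss [11].

The projection constant of $\ell_2^q$ has order $\sqrt q$ [6, 13]. Thus there is a finite-dimensional normed space $Y\supset E$ in which every linear projection onto $E$ has norm at least $c\sqrt q$.

Let $\mathcal N$ be a maximal $1$-separated subset of $E$. On the convex set $\{y\in Y:\operatorname{dist}(y,E)<1\}$, define
$$u_z(y)=\min\{1,(3-\|y-z\|)^+\}.$$
Then $\max_zu_z(y)=1$, and $|\operatorname{supp}u(y)|\le9^q$ by volume comparison. By (7.1), $F(y)=r(A(u(y)))$ is $O(L)$-Lipschitz. Also $F(y)-y$ is bounded.

Average the derivative $DF$ over the sum of a ball of radius $R$ in $E$ and a small fixed ball in a complement of $E$. By the divergence theorem, the restrictions of these averages to $E$ tend to the identity as $R\to\infty$. A limit point is a projection onto $E$ of norm $O(L)$. Hence $L\gtrsim\sqrt q$.

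Next, we have $\Lambda_{n,k}(E)\ge\Lambda_{n-k+1,1}(E)$. Indeed, let $r:E(n)\to E(k)$ be a Lipschitz retraction. Fix $v\ne0$ and put $F_R=\{Rv,\dots,(k-1)Rv\}$. For fixed $A\in E(n-k+1)$, the set $r(A\cup F_R)$ stays within bounded distance of $\{0\}\cup F_R$. So for large $R$ it has exactly one point near $0$. The limit of this point along an ultrafilter defines a retraction onto $E$ with no larger constant.

Now let $X$ be as in Theorem 3. By (1.1) and the trivial bound $\Lambda_{n,k}\ge1$, we have $\Lambda_{n,k}(X)\gtrsim k$. This suffices if $k\ge n/2$ or if $n$ is bounded. Otherwise take $q=\min\{d,\lfloor\log_{81}(n/2)\rfloor\}$. Projecting orthogonally onto a copy of $E$ in $X$ gives
$$\Lambda_{n,k}(X)\ge\Lambda_{n,k}(E)\gtrsim\sqrt q\gtrsim\sqrt{\min\{d,\log n\}}.\qquad∎$$

### The lower bound in Theorem 2

We reduce to a logarithmic lower bound for soft-max functions; compare [5]. We may assume that $n$ is large.

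Suppose $A\mapsto P_A$ is $L$-Lipschitz on $\ell_1(n)$. Let $q=\lfloor\sqrt n\rfloor$, and let $\mathcal N$ consist of the first $q$ unit vectors. For $x\in\mathbb R^q$, put $u_i=(1+x_i-\max_jx_j)^+$, and let $p(x)$ be the barycenter of $P_{A(u)}$.

Then $p(x)$ is a probability vector supported on $\{i:x_i>\max_jx_j-1\}$. By (7.1), $p:\ell_\infty^q\to\ell_1^q$ is $O(L)$-Lipschitz. The trace of a matrix is at most its $\ell_\infty\to\ell_1$ norm, as one sees by averaging over sign vectors. Hence $\operatorname{div}p\lesssim L$ almost everywhere.

Let the coordinates $x_i$ be independent with density $\frac\lambda2e^{-\lambda|x_i|}$, where $\lambda=\log(q/4)$. With probability at least $1-e^{-2}$ we have $\max_ix_i>1$, and then $p(x)$ is supported on positive coordinates. Integration by parts gives
$$L\gtrsim\mathbb E\operatorname{div}p=\lambda\,\mathbb E\sum_ip_i(x)\operatorname{sgn}x_i\ge(1-2e^{-2})\lambda\gtrsim\log n.\qquad∎$$
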